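\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sa}{\mathsf a}\newcommand{\sas}{\mathsf a^\star}
\newcommand{\sfb}{\mathsf b}\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}\newcommand{\sfe}{\mathsf e}\newcommand{\sff}{\mathsf f}
\newcommand{\va}{\mathbf a}\newcommand{\vas}{\mathbf a^\star}
\newcommand{\vb}{\mathbf b}\newcommand{\vc}{\mathbf c}\newcommand{\vd}{\mathbf d}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\Up}{\mathcal U}\newcommand{\Dn}{\mathcal D}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ct}{ct}\DeclareMathOperator{\aug}{aug}

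\title{Continued fractions that count cycle minima\\ together with records, crossings and nestings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb's master continued fractions for permutations and D-permutations count cycles at the price of a specialisation: the weight of a cycle valley may not distinguish crossings from nestings. We replace this specialisation by a linear condition. A cycle valley may have any weight depending on its crossings and nestings, provided that being a cycle minimum adds an amount depending only on the height. The resulting J- and T-fractions contain both those of Deb and the first master fractions of Sokal--Zeng and Deb--Sokal. We then let the weight of a valley depend arbitrarily on crossings, nestings and minimality. Over any field of characteristic zero, we find all weights that factorise path by path into a nonterminating J-fraction: up to a sign symmetry, there are four families. For positive weights only two of them occur, even if one asks merely for a J-fraction with polynomial coefficients.
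\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC 2020) codes:} 05A19 (Primary); 05A05, 05A15, 05E10, 30B70 (Secondary).

\section{Introduction}

\subsection{Foreword}

This paper concerns continued fractions for polynomials that enumerate permutations and D-permutations by many statistics at once. Two kinds of ``master'' continued fraction are known. In the first kind, each index has a weight depending freely on its cycle type and on its numbers of crossings and nestings, but cycles are not counted. These are due to Sokal and Zeng \cite[Theorem~2.9]{SZ} for permutations, and to Deb and Sokal \cite[Theorems~3.11 and~3.12]{DS1} for D-permutations.

In the second kind, each cycle has a weight $\lambda$. Here the strongest results are those of Deb \cite[Theorems~3.3, 4.4 and~4.7]{Deb}, which settled conjectures from \cite{SZ,DS1,RZ}. They require that the weight of a cycle valley depend only on the \emph{sum} of its numbers of crossings and nestings. In the simplest version this is the condition $v_1=y_1$: valleys that are records have the same weight as those that are not.

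This hypothesis can be dropped when $\lambda=-1$ \cite{DS2}. In general, dropping it destroys the polynomiality of the coefficients at low order; see the appendices of \cite{DS1,DS3}. So one has had to classify the valleys either as records and non-records, or as cycle minima and non-minima. The two choices lead to the same continued fraction \cite[Theorem~3.1]{Deb25}. Related equidistributions of records and cycles appear in \cite{Cori,Poz}.

We show that both classifications can be kept, if the weight for a cycle minimum is \emph{added} to the weight of the valley. This gives a single theorem containing both kinds of master continued fraction (Theorems~\ref{thm.master} and~\ref{thm.T}).

We then ask for the whole range of weights for which such a theorem holds. A natural guess is that, up to signs, either the additive condition holds or the peaks satisfy Deb's specialisation. This is true for positive weights (Theorem~\ref{thm.pos}) but false in general. Theorem~\ref{thm.class} gives the complete list, which has two further families.

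\subsection{J-fractions and T-fractions}

A J-fraction and a T-fraction are formal power series of the respective forms
\[
\cfrac{1}{1-\gamma_0t-\cfrac{\beta_1t^2}{1-\gamma_1t-\cfrac{\beta_2t^2}{1-\cdots}}}
\qquad\text{and}\qquad
\cfrac{1}{1-\delta_1t-\cfrac{\alpha_1t}{1-\delta_2t-\cfrac{\alpha_2t}{1-\cdots}}}\;.
\]
An S-fraction is a T-fraction with all $\delta_n=0$. By Flajolet's theorem \cite{Fl}, the J-fraction counts Motzkin paths by length, with weight $\beta_h$ for a fall from height $h$ and $\gamma_h$ for a level step at height $h$. The T-fraction counts Schr\"oder paths by semilength, with weight $\alpha_h$ for a fall from height $h$ and $\delta_{h+1}$ for a long level step at height $h$.

\subsection{Overview of the proofs}

Like \cite{SZ,Deb}, we start from the Foata--Zeilberger bijection \cite{FZ}. Deb observed that, when the arcs are inserted in a suitable order, exactly one label at each valley closes a cycle \cite[Section~6.2]{Deb}. Our additive theorem can also be deduced from that observation. To reach the other families and the converses, we record how the arcs crossing a vertical cut are joined on its right. This turns each step of the path into an operator on the group algebra of a symmetric group. After decomposing into irreducible representations, the question becomes one about walks on Young's lattice.

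Operators on these group algebras were used to weight cycles by Bo\.zejko and Gu\c t\u a \cite{BG}. Walks on Young's lattice appear in the theory of crossings and nestings in \cite{CDDSY}.

\subsection{Outline of paper}

Section~\ref{sec.stats} defines the statistics. The results are stated in Section~\ref{sec.perm} for permutations and in Section~\ref{sec.dperm} for D-permutations. Section~\ref{sec.prelim} collects the tools that we quote, and Sections~\ref{sec.proofs} and~\ref{sec.dproofs} contain the proofs. Section~\ref{sec.final} lists what remains open.

\section{Permutation statistics}\label{sec.stats}

Let $\sigma\in\Sym_n$. An index $i$ that is not a fixed point is a \emph{valley} if $\sigma^{-1}(i)>i<\sigma(i)$, a \emph{peak} if $\sigma^{-1}(i)<i>\sigma(i)$, a \emph{double rise} if $\sigma^{-1}(i)<i<\sigma(i)$, and a \emph{double fall} if $\sigma^{-1}(i)>i>\sigma(i)$. (We omit the customary prefix ``cycle''.) A valley is \emph{minimal} if it is the least element of its cycle. The number of cycles is thus the number of fixed points plus the number of minimal valleys.

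If $\sigma(i)>i$, the \emph{pair} of $i$ is $(\mathrm{ucross}(i),\mathrm{unest}(i))$, where
\[
\mathrm{ucross}(i)=\#\{j<i: i<\sigma(j)<\sigma(i)\},\qquad
\mathrm{unest}(i)=\#\{j<i:\sigma(j)>\sigma(i)\}.
\]
Such an index is a \emph{record} when $\mathrm{unest}(i)=0$. If $\sigma(i)<i$, the pair of $i$ is $(\mathrm{lcross}(i),\mathrm{lnest}(i))$, where
\[
\mathrm{lcross}(i)=\#\{j>i:\sigma(i)<\sigma(j)<i\},\qquad
\mathrm{lnest}(i)=\#\{j>i:\sigma(j)<\sigma(i)\}.
\]
Such an index is an \emph{antirecord} when $\mathrm{lnest}(i)=0$. For a fixed point we put $\mathrm{psnest}(i)=\#\{j<i:\sigma(j)>i\}$.

The \emph{variant pair} of $i$ in $\sigma$ is its pair in $\sigma^{-1}$. In the notation of \cite{Deb}, this is $(\mathrm{lcross}',\mathrm{lnest}')$ for valleys and double falls, and $(\mathrm{ucross}',\mathrm{unest}')$ for peaks and double rises.

\section{Permutations: Statements of results}\label{sec.perm}

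Give a fixed point $i$ the weight $\sfe_{\mathrm{psnest}(i)}$, and give an index with pair $(\ell,\ell')$ the following weight:
\begin{center}
\begin{tabular}{c|c|c|c|c}
minimal valley & other valley & peak & double fall & double rise\\ \hline
$\sas_{\ell,\ell'}$ & $\sa_{\ell,\ell'}$ & $\sfb_{\ell,\ell'}$ & $\sfc_{\ell,\ell'}$ & $\sfd_{\ell,\ell'}$
\end{tabular}
\end{center}
Let $Q_n$ be the sum, over $\sigma\in\Sym_n$, of the product of the weights of its indices. A weight $\lambda$ per cycle is obtained by putting $\sas=\lambda\sa$ and replacing $\sfe$ by $\lambda\sfe$.

For $h\ge1$ we write
\[
\va_h=(\sa_{h-1,0},\sa_{h-2,1},\dots,\sa_{0,h-1}),
\]
and we define $\vas_h,\vb_h,\vc_h,\vd_h$ in the same way. The sum of the entries of a vector $g$ is denoted by $\tot g$, and $\tot{\vc_0}=\tot{\vd_0}=0$. We call $g$ \emph{flat} if its entries are all equal, and \emph{alternating} if the vector $((-1)^\xi g_\xi)_\xi$ is flat.

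\subsection{J-fraction}

We first state the version that involves only records and antirecords.

\begin{thm}[J-fraction for permutations]\label{thm.simple}
Give a fixed point $i$ the weight $w_{\mathrm{psnest}(i)}$, and weight the other indices as follows:
\begin{center}\upshape
\begin{tabular}{l|c|c|c|c|c}
 & minimal valley & other valley & peak & double fall & double rise\\ \hline
record or antirecord & $y_1+\mu$ & $y_1$ & $x_1$ & $x_2$ & $y_2$\\
neither & $v_1+\mu$ & $v_1$ & $u_1$ & $u_2$ & $v_2$
\end{tabular}
\end{center}
Then $\sum_nQ_nt^n$ is the J-fraction with $\gamma_0=w_0$ and, for $n\ge1$,
\begin{align*}
\gamma_n&=[x_2+(n-1)u_2]+[y_2+(n-1)v_2]+w_n,\\
\beta_n&=[x_1+(n-1)u_1]\,[y_1+\mu+(n-1)v_1].
\end{align*}
\end{thm}

Here $y_1$, $v_1$ and $\mu$ are independent. Taking $v_1=y_1$ and $\mu=(\lambda-1)y_1$, and replacing $w_n$ by $\lambda w_n$, gives \cite[Theorem~3.1]{Deb}, which is the Sokal--Zeng conjecture. Taking $\mu=0$ gives \cite[Theorem~2.2]{SZ}.

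For example, the permutations $3412$, $4312$, $3421$, $4321$ contribute $x_1(y_1+\mu)$ times
\[
x_1(y_1+\mu)+x_1v_1+u_1y_1+u_1(v_1+\mu)=(x_1+u_1)(y_1+\mu+v_1).
\]

\subsection{Master J-fraction}

\begin{thm}[Master J-fraction for permutations]\label{thm.master}
Let $\sa,\sfb,\sfc,\sfd,\sfe$ and $\mu_0,\mu_1,\dots$ be independent indeterminates, and put $\sas_{\ell,\ell'}=\sa_{\ell,\ell'}+\mu_{\ell+\ell'}$. Then $\sum_nQ_nt^n$ is the J-fraction with
\begin{equation}\label{eq.master}
\gamma_n=\tot{\vc_n}+\tot{\vd_n}+\sfe_n,\qquad
\beta_n=\bigl(\mu_{n-1}+\tot{\va_n}\bigr)\tot{\vb_n}.
\end{equation}
\end{thm}

Deb's master theorem \cite[Theorem~3.3]{Deb} is the case $\sa_{\ell,\ell'}=\sa_{\ell+\ell'}$, $\mu_\ell=(\lambda-1)\sa_\ell$, with $\sfe$ replaced by $\lambda\sfe$. The first master theorem of Sokal and Zeng \cite[Theorem~2.9]{SZ} is the case $\mu=0$. These two cases are exactly the ways in which $\lambda\va_h-\va_h$ can be flat for every $h$.

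\subsection{Classification of the weights that factorise}

The Motzkin path of $\sigma$ has a rise at each valley, a fall at each peak, and a level step at every other index. Mark each level step with its type and, unless it is a fixed point, with its pair. We call the result the \emph{skeleton} of $\sigma$. For a skeleton $\omega$, let $Z(\omega)$ be the sum, over the permutations with that skeleton, of the product of the weights of the valleys and peaks.

Let $\sa,\sas,\sfb$ take values in a field $K$. We say that $(\sa,\sas,\sfb)$ \emph{factorises} if there are constants $\beta_h,\chi(s)\in K$ such that, for every $\omega$,
\begin{equation}\label{eq.fact}
Z(\omega)=\prod_{\text{falls of }\omega}\beta_{\text{starting height}}\;\prod_{\text{level steps $s$ of }\omega}\chi(s).
\end{equation}
Here $\chi(s)$ depends only on the height and marking of $s$. This property gives a J-fraction for arbitrary $\sfc,\sfd,\sfe$, and it is what the bijective proofs in \cite{SZ,Deb} establish.

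The \emph{twist} of $(\sa,\sas,\sfb)$ is the triple
\[
\bigl(-(-1)^\ell\sa_{\ell,\ell'},\ (-1)^\ell\sas_{\ell,\ell'},\ (-1)^\ell\sfb_{\ell,\ell'}\bigr).
\]
By \cite[Lemma~1]{DS2}, the total number of crossings of $\sigma$ has the same parity as its number of non-minimal valleys. So twisting preserves factorisation, and changes only the signs of some $\chi(s)$.

\begin{thm}[Classification]\label{thm.class}
Let $K$ have characteristic zero, and consider the following conditions.
\begin{itemize}
\item[\upshape(I)] $\vas_h-\va_h$ is flat for every $h$.
\item[\upshape(II)] $\vb_h$ is flat for every $h$.
\item[\upshape(III)] There is an integer $m\ge2$ with the following properties: $\vb_h$ is flat for $h\le m+1$; and $\va_h$ is flat and $\vas_h=-m\va_h$ for $h\ge m+2$.
\item[\upshape(IV)] $\vb_2$ is flat, and $\vas_h-\va_h$ is flat for $h\ge3$. Moreover, either $\vas_h+\va_h$ is alternating for all $h\ge3$, or there is an $N\ge3$ such that it is alternating for $3\le h\le N$ and
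\[
\sum_\xi(-1)^\xi\bigl(\vas_N-(N-1)\va_N\bigr)_\xi=0.
\]
\end{itemize}
{\upshape(a)} If one of these conditions holds, then $(\sa,\sas,\sfb)$ factorises with $\chi=1$ and
\begin{equation}\label{eq.beta}
\beta_h=\frac1h\,\tot{\vas_h+(h-1)\va_h}\,\tot{\vb_h}.
\end{equation}
Hence $\sum_nQ_nt^n$ is the J-fraction with these $\beta_n$ and with $\gamma_n$ as in \eqref{eq.master}.

\noindent{\upshape(b)} Conversely, if $(\sa,\sas,\sfb)$ factorises with all $\beta_h\ne0$, then it or its twist satisfies one of {\upshape(I)--(IV)}.
\end{thm}

Condition (I) is the setting of Theorem~\ref{thm.master}, and the case $\lambda=-1$ of \cite{DS2} is the twist of $\sas=\sa$. In (II) the two arrays $\sa$ and $\sas$ are unrestricted. In (III) and (IV) neither side needs to be flat at all heights. For instance, in (III) with $m=2$, the valley weights are arbitrary up to height $3$ and the peak weights are arbitrary from height $4$ on.

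\begin{rem}
Conjugation by $i\mapsto n+1-i$ exchanges valleys with peaks, double rises with double falls, and cycle minima with cycle maxima, and it preserves pairs (compare \cite{HMZ}). So every result of this section has a mirror image for cycle maxima. The mirror image of (II) is a second extension of Deb's theorem. In it the valley weights are flat, while maximal and non-maximal peaks have two unrelated arrays of weights.
\end{rem}

\subsection{Positive weights}

For positive weights, the converse holds under the much weaker assumption that the coefficients are polynomials in commuting variables.

\begin{thm}\label{thm.pos}
Let $\sa,\sas,\sfb$ be arrays of positive real numbers. Let $\sfc,\sfd,\sfe$ and $z_1,z_2,\dots$ be indeterminates, and replace $\vb_h$ by $z_h\vb_h$. Then $\sum_nQ_nt^n$ has a J-fraction with coefficients in $\mathbb R[z,\sfc,\sfd,\sfe]$ if and only if {\upshape(I)} or {\upshape(II)} holds.
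\end{thm}

\section{D-permutations: Statements of results}\label{sec.dperm}

A \emph{D-permutation} is a $\sigma\in\Sym_{2n}$ with $\sigma(i)\ge i$ for odd $i$ and $\sigma(i)\le i$ for even $i$. We weight its indices as in Section~\ref{sec.perm}, except that an odd fixed point gets $\sff_{\mathrm{psnest}(i)}$. Let $P_n$ be the total weight of the D-permutations of $[2n]$. Let $P'_n$ be the same sum with variant pairs in place of pairs.

\subsection{Master T-fraction}

\begin{thm}[Master T-fraction for D-permutations]\label{thm.T}
Suppose that one of {\upshape(I)--(IV)} holds. Then $P_n=P'_n$, and $\sum_nP_nt^n$ is the T-fraction with
\[
\alpha_{2k-1}=\beta_k,\qquad
\alpha_{2k}=\bigl(\sfe_k+\tot{\vc_k}\bigr)\bigl(\sff_k+\tot{\vd_k}\bigr),\qquad
\delta_1=\sfe_0\sff_0,\qquad \delta_n=0\ \ (n\ge2),
\]
where $\beta_k$ is given by \eqref{eq.beta}. In particular, if $\sas_{\ell,\ell'}=\sa_{\ell,\ell'}+\mu_{\ell+\ell'}$, then $\alpha_{2k-1}=(\mu_{k-1}+\tot{\va_k})\tot{\vb_k}$.
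\end{thm}

Specialising as after Theorem~\ref{thm.master}, and replacing $\sff$ by $\lambda\sff$, recovers \cite[Theorems~4.4 and~4.7]{Deb}. The case $\mu=0$ recovers \cite[Theorems~3.11 and~3.12]{DS1}.

\subsection{The Randrianarivony--Zeng identity}

Let $\mathfrak D^{\rm o}_{2n}$ be the set of D-permutations of $[2n]$ without odd fixed points. Let $\mathrm{lema}$ count the even values that are left-to-right maxima, and $\mathrm{remi}$ the even values that are right-to-left minima. We write $\mathrm I[\,\cdot\,]$ for an indicator.

\begin{cor}\label{cor.RZ}
The polynomials
\[
\sum_{\sigma\in\mathfrak D^{\rm o}_{2n}}y^{\mathrm{lema}}\,\bar x^{\mathrm{fix}}\,\bar y^{\mathrm{remi}}
\prod_{i\text{ odd}}\Bigl(1+(x-1)\,\mathrm I[i\in R_\sigma]+(x'-1)\,\mathrm I[i\in C_\sigma]\Bigr),
\]
where $R_\sigma$ is the set of values of right-to-left minima and $C_\sigma$ is the set of cycle minima, have the S-fraction with
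\[
\alpha_{2k-1}=(x+x'+k-2)(y+k-1),\qquad \alpha_{2k}=k(\bar x+\bar y+k-1).
\]
They therefore depend on $x$ and $x'$ only through $x+x'$.
\end{cor}

The conjecture of Randrianarivony and Zeng \cite[Conjecture~12]{RZ}, proved in \cite{Deb}, is the equality of the values at $(x,x')=(X,1)$ and at $(x,x')=(1,X)$.

\section{Proof preliminaries}\label{sec.prelim}

\subsection{The Foata--Zeilberger bijection}

We use the form given in \cite[Section~6.1]{SZ} and \cite[Section~6.1]{Deb}, with labels starting at $1$. The height of the Motzkin path of $\sigma$ after step $i$ is
\[
h_i=\#\{j\le i:\sigma(j)>i\}=\#\{j\le i:\sigma^{-1}(j)>i\}.
\]
A fixed point has $\mathrm{psnest}(i)=h_i$. For any other index put $h=\max(h_{i-1},h_i)$. Its pair is then $(h-\xi,\xi-1)$ for some $\xi\in[h]$, which we call its \emph{label}.

The path, the types of its level steps and the labels determine $\sigma$. Every choice of these data, with labels in the stated ranges, occurs. Note that the weight of a step with label $\xi$ is the $\xi$-th entry of $\vas_h$, $\va_h$, $\vb_h$, $\vc_h$ or $\vd_h$.

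\subsection{Representations of the symmetric groups}

Regard $\Sym_{h-1}$ as the stabiliser of $h$ in $\Sym_h$. For $\xi\in[h]$, let $\theta_\xi\in\Sym_h$ send $h$ to $\xi$ and be increasing on $[h-1]$. Thus $\theta_\xi$ is the cycle $(\xi,\xi+1,\dots,h)$, and its sign is $(-1)^{h-\xi}$. The $\theta_\xi$ represent the left cosets of $\Sym_{h-1}$, and they generate $\Sym_h$. Put
\[
J_h=\sum_{j<h}(j\;h),\qquad E_h=\sum_{\pi\in\Sym_h}\pi .
\]

Let $K$ have characteristic zero. We use the following standard facts; see \cite{OV}.
\begin{itemize}
\item[(R1)] We have $K[\Sym_h]\cong\bigoplus_{\nu\vdash h}\End(S^\nu)$, written $x\mapsto(x^\nu)$. The coefficient of $\pi$ in $x$ is $\frac1{h!}\sum_\nu f_\nu\tr(\pi^{-1}x^\nu)$, where $f_\nu=\dim S^\nu$. Tensoring with the sign representation transposes $\nu$.
\item[(R2)] As an $\Sym_{h-1}$-module, $S^\nu=\bigoplus_{\kappa\nearrow\nu}S^\kappa$, where $\kappa\nearrow\nu$ means that $\nu$ is $\kappa$ with one box added. We write $\iota$ and $p$ for the inclusions and projections. On $S^\kappa$, the element $J_h$ acts as the content $\ct(\nu/\kappa)$, which is the column of that box minus its row.
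\item[(R3)] Let $\tau\nearrow\kappa\nearrow\nu$ and $d=\ct(\nu/\kappa)-\ct(\kappa/\tau)$, so that $d\ne0$. The transposition $(h-1\;\,h)$ sends $v\in S^\tau\subset S^\kappa\subset S^\nu$ to $v/d+qv'$. Here $v'$ is the copy of $v$ in $S^\tau\subset S^{\kappa'}\subset S^\nu$, where $\kappa'$ is the other partition between $\tau$ and $\nu$, and $q\ne0$ is a constant. If the two boxes are adjacent, there is no $\kappa'$ and the second term is absent.
\end{itemize}

\section{Permutations: Proofs}\label{sec.proofs}

\subsection{Transfer operators}

For now $K$ may be any commutative ring. Let $\Res\colon K[\Sym_h]\to K[\Sym_{h-1}]$ delete the terms outside $\Sym_{h-1}$. Define $\Up_h\colon K[\Sym_{h-1}]\to K[\Sym_h]$ and $\Dn_h\colon K[\Sym_h]\to K[\Sym_{h-1}]$ by
\begin{equation}\label{eq.UD}
\Up_hx=\sum_{\xi=1}^h\theta_\xi\bigl(\vas_{h,\xi}+\va_{h,\xi}J_h\bigr)x,\qquad
\Dn_hx=\Res\Bigl(x\sum_{\xi=1}^h\vb_{h,\xi}\theta_\xi\Bigr).
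\end{equation}

\begin{lem}\label{lem.transfer}
Start from $1\in K[\Sym_0]$ and read the skeleton $\omega$ from left to right. Apply $\Up_h$ at a rise to height $h$, and $\Dn_h$ at a fall from height $h$. Apply $x\mapsto\theta_\xi x$ at a double rise with label $\xi$, $x\mapsto x\theta_\xi$ at a double fall with label $\xi$, and the identity at a fixed point. The result is $Z(\omega)$.
\end{lem}

\begin{proof}
Fix $\sigma$. The cut between $i$ and $i+1$ is crossed by $h_i$ upper arcs $j\to\sigma(j)$, with $j\le i<\sigma(j)$, and by $h_i$ lower arcs, with $\sigma(j)\le i<j$. Number the upper arcs by decreasing right endpoint, and the lower arcs by increasing left endpoint. If we follow $\sigma$ from an upper arc, we first return to $[i]$ along some lower arc. Let $\pi_i\in\Sym_{h_i}$ send the number of that lower arc to the number of the upper arc.

Suppose that $i$ has label $\xi$, and put $h=\max(h_{i-1},h_i)$. An upper arc leaving $i$ has number $\xi$ just after $i$, and an upper arc arriving at $i$ has number $h$ just before $i$. A lower arc leaving $i$ has number $\xi$ just before $i$, and a lower arc arriving at $i$ has number $h$ just after $i$. All other arcs keep their relative order. Hence
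\[
\pi_i=\theta_\xi\pi_{i-1}\ \text{ at a double rise},\qquad
\pi_i=\pi_{i-1}\theta_\xi\ \text{ at a double fall or a peak},
\]
and $\pi_i=\pi_{i-1}$ at a fixed point. At a peak, $\pi_i$ lies in $\Sym_{h-1}$.

At a valley, put $\rho=\theta_\xi^{-1}\pi_i$. This gives the new upper arc the number $h$ and restores the old numbers of the others. The valley is minimal exactly when the new upper arc returns along the new lower arc, that is, when $\rho(h)=h$. In that case $\rho=\pi_{i-1}$. Otherwise the upper arc $j=\rho(h)<h$ returns to $i$ and continues along the new upper arc, so that $\rho=(j\;h)\pi_{i-1}$. Thus
\[
\pi_i=\theta_\xi\pi_{i-1}\ \text{ at a minimal valley},\qquad
\pi_i=\theta_\xi(j\;h)\pi_{i-1}\text{ for some }j<h\ \text{ at any other valley}.
\]

Now expand the product of operators. Its terms correspond to a choice of labels for the rises and falls, together with a sequence $(\pi_i)$ obeying the rules above. Each term is the product of the valley and peak weights prescribed by those rules. Given the labels, the rules determine $\pi_{i-1}$ (and $j$) from $\pi_i$. So each labelling gives exactly one term, namely that of the corresponding permutation $\sigma$.
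\end{proof}

\subsection{Proof of Theorems~\ref{thm.simple} and~\ref{thm.master}}

We have $(1+J_h)E_{h-1}=E_h=\sum_\xi\theta_\xi E_{h-1}$. Therefore
\begin{equation}\label{eq.UE}
\Up_hE_{h-1}=\tot{\va_h}E_h+\sum_\xi(\vas_h-\va_h)_\xi\,\theta_\xi E_{h-1}.
\end{equation}
Under the hypothesis of Theorem~\ref{thm.master}, this equals $(\tot{\va_h}+\mu_{h-1})E_h$. Also $\Dn_hE_h=\tot{\vb_h}E_{h-1}$, and every level step fixes $E_h$. By Lemma~\ref{lem.transfer}, equation \eqref{eq.fact} holds with $\chi=1$ and with $\beta_h$ as in \eqref{eq.master}.

Summing over the markings of the level steps and applying Flajolet's theorem proves Theorem~\ref{thm.master}. Theorem~\ref{thm.simple} is the case in which $\mu_\ell=\mu$ and each two-index weight depends only on whether $\ell'=0$.\qed

\subsection{Walks on Young's lattice}

From now on $K$ is a field of characteristic zero. For $\kappa\nearrow\nu\vdash h$ and $g\in K^h$, put
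\[
M_\kappa^\nu(g)=\sum_\xi g_\xi\,\theta_\xi\,\iota\colon S^\kappa\to S^\nu .
\]
By (R1) and (R2), $(\Res y)^\kappa=\sum_\nu\frac{f_\nu}{hf_\kappa}\,p\,y^\nu\iota$. Hence \eqref{eq.UD} becomes
\begin{equation}\label{eq.blocks}
(\Up_hx)^\nu=\sum_{\kappa\nearrow\nu}M_\kappa^\nu\bigl(\vas_h+\ct(\nu/\kappa)\va_h\bigr)\,x^\kappa p,\qquad
(\Dn_hx)^\kappa=\sum_{\nu:\,\kappa\nearrow\nu}\frac{f_\nu}{hf_\kappa}\,p\,x^\nu M_\kappa^\nu(\vb_h).
\end{equation}

Call the step $\kappa\to\nu$ \emph{open} if $M_\kappa^\nu(\vas_h+\ct(\nu/\kappa)\va_h)\ne0$. Call the step $\nu\to\kappa$ open if $M_\kappa^\nu(\vb_h)\ne0$. Other steps are \emph{blocked}. The open steps are exactly the nonzero blocks of $\Up_h$ and $\Dn_h$. A \emph{tour} is a walk from $\emptyset$ to $\emptyset$ along open steps. Partitions $(h)$ are called \emph{rows}, and partitions $(1^h)$ are called \emph{columns}.

\begin{lem}\label{lem.criterion}
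The triple $(\sa,\sas,\sfb)$ factorises if and only if either all tours visit only rows, or all tours visit only columns. In the first case \eqref{eq.fact} holds with $\chi=1$ and with $\beta_h$ as in \eqref{eq.beta}.
\end{lem}

\begin{proof}
Level steps preserve each block $\End(S^\nu)$. So by Lemma~\ref{lem.transfer} and \eqref{eq.blocks}, $Z(\omega)$ is a sum of contributions from tours. On rows every $\theta_\xi$ acts as $1$, the block of $\Up_h$ is $\tot{\vas_h+(h-1)\va_h}$, and the block of $\Dn_h$ is $\tot{\vb_h}/h$. This gives \eqref{eq.beta}. The blocks of the columns are also one-dimensional, so \eqref{eq.fact} holds in the second case too.

Conversely, suppose that \eqref{eq.fact} holds. The level steps at height $h$ generate all left and right multiplications on $K[\Sym_h]$. They therefore generate the algebra $\mathcal R_h=\prod_{\nu\vdash h}\End(\End S^\nu)$. By multilinearity, we may insert arbitrary elements of these algebras between the rises and falls of a path.

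Take a tour of maximal height $H$. At each of its vertices $\nu$, insert an element of the factor $\End(\End S^\nu)$ that sends the current nonzero component to a vector not killed by the next step. The resulting value of $Z$ is nonzero. Some skeleton of height $H$ thus has $Z\ne0$, and so $\beta_1\cdots\beta_H\neq0$.

For $h\le H$ and $R\in\mathcal R_h$, define
\[
\chi_h(R)=\frac{\Dn_1\cdots\Dn_h\,R\;\Up_h\cdots\Up_11}{\beta_1\cdots\beta_h}.
\]
By \eqref{eq.fact}, on a product of level steps this is the product of the values $\chi(s)$. So $\chi_h\colon\mathcal R_h\to K$ is an algebra homomorphism, and it does not depend on the tour. The nonzero value of $Z$ found above is a product of $\beta$'s and of the values of the $\chi_h$ on the inserted elements. Hence $\chi_h$ is nonzero on the factor of each partition of $h$ that is visited by a tour.

A homomorphism from a product of matrix algebras to $K$ is nonzero on just one factor, and that factor is one-dimensional. So the tours together visit at most one partition of each size, and it is a row or a column. Consecutive partitions of a tour are nested, so the visited partitions are all rows or all columns.
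\end{proof}

The next lemma decides which steps are open.

\begin{lem}\label{lem.edge}
Let $\kappa\nearrow\nu\vdash h$ and $g\in K^h$. Then $M_\kappa^\nu(g)=0$ if and only if
\begin{itemize}
\item[\upshape(a)] $\tot g=0$, in the case $\nu=(h)$;
\item[\upshape(b)] $g$ is flat, in the case $\kappa=(h-1)$, $\nu=(h-1,1)$;
\item[\upshape(c)] $\sum_\xi(-1)^\xi g_\xi=0$, in the case $\nu=(1^h)$;
\item[\upshape(d)] $g$ is alternating, in the case $\kappa=(1^{h-1})$, $\nu=(2,1^{h-2})$;
\item[\upshape(e)] $g=0$, in the case that $\kappa$ is neither a row nor a column.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is clear. For (b), realise $S^\nu$ as $K^h$ modulo the flat vectors. Then $S^\kappa$ is spanned by the class of the last basis vector, and $M_\kappa^\nu(g)$ sends it to the class of $g$. Tensoring with the sign representation gives (c) and (d).

We prove (e) by induction on $h$. Suppose that $M_\kappa^\nu(g)=0$, and let $\tau\nearrow\kappa$. We have $\theta_h=1$. For $\xi<h$, the element $\theta_\xi$ of $\Sym_h$ is the element $\theta_\xi$ of $\Sym_{h-1}$ multiplied on the right by $(h-1\;\,h)$. Apply $M_\kappa^\nu(g)$ to $S^\tau$ and use (R3). The components in $S^\kappa$ and $S^{\kappa'}$ give
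\begin{equation}\label{eq.ind}
M_\tau^\kappa(g^\tau)=0,\qquad M_\tau^{\kappa'}(g_1,\dots,g_{h-1})=0\quad\text{if $\kappa'$ exists},
\end{equation}
where $g^\tau=(g_1,\dots,g_{h-2},\,g_{h-1}+d_\tau g_h)$ and $d_\tau=\ct(\nu/\kappa)-\ct(\kappa/\tau)$. Note also that $M(0,\dots,0,c)=c\,\iota$ for every step.

Suppose first that $\kappa$ is a rectangle. Then $\tau$ is neither a row nor a column. The box $\nu/\kappa$ lies in the first row or the first column and is not adjacent to $\kappa/\tau$, so $\kappa'$ exists. By induction $g_1=\dots=g_{h-1}=0$, and then $g_h=0$.

Otherwise there are two choices $\tau\ne\tilde\tau$, and $d_\tau\ne d_{\tilde\tau}$. It suffices to show that $g^\tau=g^{\tilde\tau}=0$. If $\kappa=(2,1)$, then one of these vectors is flat and the other is alternating, by (b) and (d). They share their first two entries, so both vanish. If $\kappa\ne(2,1)$, we may assume that $\tau$ is neither a row nor a column. Then $g^\tau=0$ by induction. So $g^{\tilde\tau}$ has the form $(0,\dots,0,c)$, and \eqref{eq.ind} gives $c=0$.
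\end{proof}

\subsection{Proof of Theorem~\ref{thm.class}}

A walk can leave the rows only by a step $(h-1)\to(h-1,1)$, and can come back only by a step $(h-1,1)\to(h-1)$. The box involved has content $-1$. By Lemma~\ref{lem.edge}(b), the first step is open if and only if $\vas_h-\va_h$ is not flat. The second is open if and only if $\vb_h$ is not flat.

\medskip\noindent{\bf Part (a).} By Lemma~\ref{lem.criterion}, we must show that no tour leaves the rows. Under (I) a walk cannot leave, and under (II) it cannot come back.

Under (III), a walk can leave only at a height $h\le m+1$, when its first row has length at most $m$. To come back, it needs a first row of length at least $m+1$. It would therefore have to add the box of content $m$ in the first row while away from the rows, and hence at some height $h\ge m+2$. That step is blocked, because $\vas_h+m\va_h=0$.

Under (IV), a walk can leave only by $(1)\to(1,1)$. By Lemma~\ref{lem.edge}(c,d) it is then confined to the columns; in the second alternative of (IV), it is confined to those of size less than $N$. It cannot come back, because $\vb_2$ is flat.

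\medskip\noindent{\bf Part (b).} Transposition negates contents, and $\theta_\xi$ has sign $(-1)^{h-\xi}$. So a step is open for the twisted triple if and only if the transposed step is open for the original triple. By Lemma~\ref{lem.criterion} we may therefore assume that all tours visit only rows. Since $\beta_1\cdots\beta_h$ is the value of $Z$ on $h$ rises followed by $h$ falls, the $\beta_h$ are given by \eqref{eq.beta}. As they are nonzero, all steps between rows are open. In particular $\vb_h\ne0$.

Assume that (I) and (II) both fail. Call a partition \emph{reachable} if it is not a row and some walk from $\emptyset$ along open steps ends at it. Reachable partitions exist, since (I) fails. Let $m\in\{1,2,\dots,\infty\}$ be the supremum of the lengths of their first rows. No tour leaves the rows, so
\begin{equation}\label{eq.noreturn}
\text{if $(h-1,1)$ is reachable, then $\vb_h$ is flat.}
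\end{equation}

We claim that $(k,1)$ is reachable for every integer $k$ with $1\le k\le m$. If $m=1$, this holds because the first reachable partition on any walk must be $(1,1)$. Let $m\ge2$. By Lemma~\ref{lem.edge}(e), every downward step ending at a partition that contains $(2,1)$ is open. This proves the claim for $k\ge2$. By \eqref{eq.noreturn}, $\vb_3$ is then flat. Being nonzero, it is not alternating, so the step $(2,1)\to(1,1)$ is open. This proves the claim.

It follows from \eqref{eq.noreturn} that $\vb_h$ is flat for $h\le m+1$. Since (II) fails, $m$ is finite. For $h\ge m+2$ the partition $(h-1,1)$ is not reachable, so $\vas_h-\va_h$ is flat.

Suppose that $m\ge2$. Let $h\ge m+2$, and let $\kappa\vdash h-1$ be reachable with first row of length $m$. For $h=m+2$ we can take $\kappa=(m,1)$. The step that lengthens the first row is blocked, so $\vas_h=-m\va_h$ by Lemma~\ref{lem.edge}(e). Then $(m+1)\va_h=\va_h-\vas_h$ is flat, and it is nonzero because $\beta_h\ne0$. A box added at the foot of the first column has content $c<0$, and $\vas_h+c\va_h=(c-m)\va_h\ne0$. So that step is open, and it leads to a reachable partition of $h$ with first row of length $m$. By induction on $h$, condition (III) holds.

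Suppose finally that $m=1$. The reachable partitions are then the columns $(1^k)$ with $2\le k<N$, for some $N\in\{3,4,\dots,\infty\}$. The steps $(1^{h-1})\to(2,1^{h-2})$, which add a box of content $1$, are blocked for all integers $h$ with $3\le h\le N$. If $N$ is finite, the step $(1^{N-1})\to(1^N)$, which adds a box of content $-(N-1)$, is blocked as well. By Lemma~\ref{lem.edge}(c,d), condition (IV) holds.\qed

\subsection{Proof of Theorem~\ref{thm.pos}}

Sufficiency follows from Theorem~\ref{thm.class}(a). For necessity, let $V\subset\mathbb R^h$ be the space of vectors with sum zero, a copy of $S^{(h-1,1)}$. Let $\varepsilon_1,\dots,\varepsilon_h$ be the standard basis of $\mathbb R^h$.

\begin{lem}\label{lem.span}
If $0\ne v\in V$, then the vectors $\theta_\xi^{\,r}v$, with $\xi\in[h]$ and $r\ge0$, span $V$.
\end{lem}

\begin{proof}
Choose $q$ with $v_q\ne v_{q+1}=\dots=v_h$. For $0\le r\le h-q$ we have $\theta_q^{\,r}v-v=(v_q-v_h)(\varepsilon_{q+r}-\varepsilon_q)$. So the span contains every vector of $V$ supported on $\{q,\dots,h\}$. For $\xi<q$, the vector $v$ is not constant on $\{\xi,\dots,h\}$. Hence some $\theta_\xi^{\,r}v-v$, which is supported on that set, has a nonzero $\xi$-th entry. The lemma follows by triangularity.
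\end{proof}

Suppose that a J-fraction with polynomial coefficients exists. Let $N_n>0$ be the value of $Z$, at $z=1$, on $n$ rises followed by $n$ falls.

\medskip\noindent{\bf Step 1: The form of the coefficients.}
We claim that $\beta_n=(N_n/N_{n-1})z_n$, and that $\gamma_n$ is a linear form in the level variables (that is, $\sfc,\sfd,\sfe$) of heights at most $n$. Give each $z_h$ degree $2$ and each level variable degree $1$, so that $Q_n$ is homogeneous of degree $n$. We have $\gamma_0=\sfe_0$, and we proceed by induction.

By Flajolet's theorem, $Q_{2n}-\beta_1\cdots\beta_n$ is a polynomial in the $\beta_k,\gamma_k$ with $k<n$. The only term of $Q_{2n}$ involving a variable of height at least $n$ is $N_nz_1\cdots z_n$. So $\beta_n=(N_n/N_{n-1})z_n+\rho$, where $\rho$ is homogeneous of degree $2$ and involves only variables of heights less than $n$.

Similarly, $Q_{2n+1}-\beta_1\cdots\beta_n\gamma_n$ is a polynomial in $\beta_1,\dots,\beta_n,\gamma_0,\dots,\gamma_{n-1}$. So $\gamma_n$ is homogeneous of degree $1$ and has the stated form. Comparing the coefficients of $\sfe_n$ shows that $N_nz_1\cdots z_n$ is a constant multiple of $\beta_1\cdots\beta_n$. Hence $\rho=0$.

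\medskip\noindent{\bf Step 2: The first height at which both conditions have failed.}
Suppose that (I) and (II) both fail, first at heights $i$ and $j$ respectively, and put $h=\max(i,j)$. Set all level variables other than $\vc_h,\vd_h$ to zero, and let $\gamma$ be the resulting value of $\gamma_h$. Define
\[
X=X_h\cdots X_1,\quad X_k=\sum_{\xi=1}^k\theta_\xi(\vas_{k,\xi}+\va_{k,\xi}J_k),\qquad
Y=Y_h\cdots Y_1,\quad Y_k=\sum_{\xi=1}^k\vb_{k,\xi}\theta_\xi ,
\]
where $X_k,Y_k\in\mathbb R[\Sym_k]$. Let $Lx=\sum_\xi(\vd_{h,\xi}\,\theta_\xi x+\vc_{h,\xi}\,x\theta_\xi)$.

Extract the coefficient of $z_1\cdots z_h$ in $Q_{2h+k}$. By Step 1 it is $N_h\gamma^k$. By Lemma~\ref{lem.transfer}, and since $\Res$ commutes with multiplication by $\Sym_{h-1}$, it is also the coefficient of the identity in $(L^kX)Y$.

If $h=i$, then $X_{h-1}\cdots X_1$ is a multiple of $E_{h-1}$, by \eqref{eq.UE}. If $h=j$, the same is true of $Y_{h-1}\cdots Y_1$. Thus one of $X,Y$ vanishes on every $S^\nu$ other than $S^{(h)}$ and $V$, and has rank at most one on $V$. By (R1),
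\begin{equation}\label{eq.two}
h!\,N_h\gamma^k=\aug(X)\aug(Y)\,\gamma_*^k+(h-1)\tr_V\bigl((L^kX)Y\bigr)\qquad(k\ge0),
\end{equation}
where $\aug$ is the sum of coefficients and $\gamma_*=\tot{\vc_h}+\tot{\vd_h}$.

Give $\vc_h,\vd_h$ positive values. On $\mathbb R^h$, the matrices $\sum_\xi\vc_{h,\xi}\theta_\xi$ and $\sum_\xi\vd_{h,\xi}\theta_\xi$ are nonnegative and primitive, since $\theta_1$ is an $h$-cycle and $\theta_h=1$. By the Perron--Frobenius theorem, the last term of \eqref{eq.two} is $o(\gamma_*^k)$. Since $\aug(X)\aug(Y)>0$, this forces $\gamma=\gamma_*$ and $h!\,N_h=\aug(X)\aug(Y)$. The last term therefore vanishes for all positive $\vc_h,\vd_h$, and hence identically. Its coefficient of $\vd_{h,\xi}^{\,r}\vc_{h,\eta}^{\,r'}$ gives
\[
\tr_V\bigl(\theta_\xi^{\,r}X\theta_\eta^{\,r'}Y\bigr)=0\qquad\text{for all }\xi,\eta,r,r'.
\]

If $X$ acts on $V$ as $v\mapsto(f\cdot v)u$ with $f,u\ne0$, this says that $(\theta_\eta^{-r'}f)\cdot(Y\theta_\xi^{\,r}u)=0$. Lemma~\ref{lem.span} then gives $Y|_V=0$. The same argument applies with $X$ and $Y$ exchanged. So in all cases one of $X,Y$ vanishes on $V$.

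\medskip\noindent{\bf Step 3: Neither vanishes on $V$.}
Let $v=\varepsilon_1+\dots+\varepsilon_{i-1}-(i-1)\varepsilon_i$. It is fixed by $\Sym_{i-1}$, so $X_1,\dots,X_{i-1}$ multiply it by positive numbers. We have $J_iv=-v$, and therefore
\[
X_iv=\sum_{\xi=1}^i(\vas_i-\va_i)_\xi\,(\varepsilon_1+\dots+\varepsilon_i-i\varepsilon_\xi).
\]
This is nonzero, because $\vas_i-\va_i$ is not flat.

Now let $k>i$, and let $w\in V$ be nonzero and supported on $[k-1]$. Then $J_kw=(k-2)w$. So $X_kw=\sum_\xi g_\xi\theta_\xi w$, where $g=\vas_k+(k-2)\va_k$ has positive entries. If $w_q$ is the first nonzero entry of $w$, the $q$-th entry of $X_kw$ is $w_q\sum_{\xi>q}g_\xi\ne0$. By induction, $Xv\ne0$.

The same argument, with $(\sas,\sa,i)$ replaced by $(\sfb,0,j)$, shows that $Y|_V\neq0$. This contradicts Step 2.\qed

\section{D-permutations: Proofs}\label{sec.dproofs}

\noindent{\bf Proof of Theorem~\ref{thm.T}.}
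A permutation of $[2n]$ is a D-permutation exactly when its odd indices are valleys, double rises or fixed points, and its even indices are peaks, double falls or fixed points. This is a condition on the skeleton. By Theorem~\ref{thm.class}(a), $P_n$ is therefore a sum over the Motzkin paths of length $2n$ that rise only at odd steps and fall only at even steps. A fall from height $k$ has weight $\beta_k$. A level step at height $k$ has weight $\sff_k+\tot{\vd_k}$ at an odd step, and $\sfe_k+\tot{\vc_k}$ at an even step.

Following \cite{DS1}, replace the height $h_i$ by $2h_i$ for even $i$ and by $2h_i-1$ for odd $i$. This is a bijection onto the paths from $0$ to $0$ with steps $\pm1$ that stay at height at least $-1$. Pair each crossing of an edge with the next crossing in the opposite direction. A pair of crossings between $2k-2$ and $2k-1$ has weight $\beta_k$. A pair between $2k-1$ and $2k$ has weight $(\sfe_k+\tot{\vc_k})(\sff_k+\tot{\vd_k})$. Each visit to $-1$ has weight $\sfe_0\sff_0$ and may be regarded as a long level step at height $0$. This gives the T-fraction.

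For $P'_n$, sum over $\sigma^{-1}$ instead. Inversion preserves valleys, minimal valleys, peaks, fixed points and $\mathrm{psnest}$. It exchanges double rises with double falls, and turns variant pairs into pairs. So the odd level steps are now fixed points and double falls, with weights $\sff$ and $\sfd$. The even level steps are fixed points and double rises, with weights $\sfe$ and $\sfc$. Since $\chi=1$ for every level step, we obtain the same sum over Motzkin paths.\qed

\medskip\noindent{\bf Proof of Corollary~\ref{cor.RZ}.}
For $\sigma\in\mathfrak D^{\rm o}_{2n}$, consider the indices whose variant pair has second entry $0$. By the dictionary in \cite[Section~1.6]{Deb}, the peaks among them are counted by $\mathrm{lema}$, the double falls among them are counted by $\mathrm{remi}$, and the valleys among them are the odd elements of $R_\sigma$. The odd elements of $C_\sigma$ are the minimal valleys.

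In $P'_n$, put $\sa_{\ell,0}=x$, $\sfb_{\ell,0}=y$ and $\sfc_{\ell,0}=\bar y$, and set all other entries of $\sa,\sfb,\sfc,\sfd$ equal to $1$. Put $\sfe_\ell=\bar x$, $\sff_\ell=0$ and $\mu_\ell=x'-1$. Theorem~\ref{thm.T} now gives the result.\qed

\section{Final remarks}\label{sec.final}

Three questions are not settled here.
\begin{enumerate}
\item When some $\beta_h$ vanishes, Lemmas~\ref{lem.criterion} and~\ref{lem.edge} still decide whether a triple factorises. We have not turned this criterion into an explicit list.
\item For weights that are not positive, Theorem~\ref{thm.class} classifies factorisation path by path. We have not excluded further polynomial J-fractions that arise from cancellation between different skeletons.
\item We have treated cycle minima and, by symmetry, cycle maxima. We have not classified the weights that distinguish minimal valleys and maximal peaks at the same time.
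\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BG} M.~Bo\.zejko and M.~Gu\c t\u a, Functors of white noise associated to characters of the infinite symmetric group, \emph{Comm. Math. Phys.} 229 (2002), 209--227.

\bibitem{CDDSY} W.~Y.~C. Chen, E.~Y.~P. Deng, R.~R.~X. Du, R.~P. Stanley and C.~H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{Cori} R.~Cori, Indecomposable permutations, hypermaps and labeled Dyck paths, \emph{J. Combin. Theory Ser. A} 116 (2009), 1326--1343.

\bibitem{Deb} B.~Deb, Continued fractions using a Laguerre digraph interpretation of the Foata--Zeilberger bijection and its variants, \emph{Combin. Theory} 5(1) (2025), \#9; arXiv:2304.14487.

\bibitem{Deb25} B.~Deb, Cyclic sieving phenomena via combinatorics of continued fractions, arXiv:2508.13709.

\bibitem{DS1} B.~Deb and A.~D. Sokal, Classical continued fractions for some multivariate polynomials generalizing the Genocchi and median Genocchi numbers, \emph{Adv. Appl. Math.} (2024); arXiv:2212.07232.

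\bibitem{DS2} B.~Deb and A.~D. Sokal, A remark on continued fractions for permutations and D-permutations with a weight $-1$ per cycle, \emph{Electron. J. Combin.} 31(2) (2024), P2.14.

\bibitem{DS3} B.~Deb and A.~D. Sokal, Continued fractions for cycle-alternating permutations, arXiv:2304.06545.

\bibitem{Fl} P.~Flajolet, Combinatorial aspects of continued fractions, \emph{Discrete Math.} 32 (1980), 125--161.

\bibitem{FZ} D.~Foata and D.~Zeilberger, Denert's permutation statistic is indeed Euler--Mahonian, \emph{Stud. Appl. Math.} 83 (1990), 31--59.

\bibitem{HMZ} B.~Han, J.~Mao and J.~Zeng, Equidistributions around special kinds of descents and excedances, arXiv:2103.13092.

\bibitem{OV} A.~Okounkov and A.~Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math.} 2 (1996), 581--605.

\bibitem{Poz} S.~Poznanovi\'c, Cycles and sorting index for matchings and restricted permutations, arXiv:1206.1301.

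\bibitem{RZ} A.~Randrianarivony and J.~Zeng, Some equidistributed statistics on Genocchi permutations, \emph{Electron. J. Combin.} 3(2) (1996), R22.

\bibitem{SZ} A.~D. Sokal and J.~Zeng, Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions, \emph{Adv. Appl. Math.} 138 (2022), 102341; arXiv:2003.08192.

\end{thebibliography}
\end{document}
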